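\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sxd}{\operatorname{sxd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

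\title{Symmetric cones compared}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For homogeneous convex cones $K$ and $L$, we show that $K$ is a projection of a section of some power of $L$ if and only if the bilinear maps defining $K$ embed isometrically in sums of those defining $L$. This determines which symmetric cone programs can express which. In particular, the least block size in a real semidefinite description of the positive semidefinite $n\times n$ matrices, $n\ge2$, is $2n-2$ over the complex numbers and $4n-6$ over the quaternions. For the exceptional cone it is $10$. For hyperbolicity cones of cubics it is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Lifts are the means by which one class of convex programs is made to do the work of another. A cone $K$ is \emph{representable over} a cone $L$, written $K\preceq L$, if $K$ is an affine image of an affine section of $L^m$ for some $m$. Every program over $K$ can then be handed to a solver for $L$. When $L$ is a cone of positive semidefinite matrices, the size of the blocks is fixed in this definition and their number is free.

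The standard choices for $L$ are the symmetric cones. The irreducible ones are the half-line, the Lorentz cones, the cones $H_n(\bF)_+$ of positive semidefinite Hermitian matrices over $\bF=\bR,\bC,\bH$, and the exceptional cone $H_3(\bO)_+$. Some relations among them are classical. Every Lorentz cone is representable over $H_2(\bR)_+$ \cite{BN}. A Hermitian matrix $X+iY$ is positive semidefinite exactly when
\[
\begin{bmatrix} X & -Y\\ Y & X\end{bmatrix}
\]
is, so that $H_n(\bC)_+\preceq H_{2n}(\bR)_+$. Likewise $H_n(\bH)_+\preceq H_{4n}(\bR)_+$.

Negative results are more recent. Fawzi proved that $H_3(\bR)_+$ is not representable over Lorentz cones \cite{Faw}. Averkov introduced the \emph{semidefinite extension degree} $\sxd(K)$, the least $k$ with $K\preceq H_k(\bR)_+$, and showed that $\sxd(H_n(\bR)_+)=n$ \cite{Av}. Saunderson extended the obstruction to all cones $L$ with short chains of faces \cite{Sa}. Thus $H_n(\bF)_+\preceq H_k(\bE)_+$ forces $k\ge n$. Since the length of a chain of faces does not depend on the scalars, these results leave a basic question open: \emph{what does a change of scalars cost, and more generally, which symmetric cones are representable over which?} As far as we know, it was not even decided whether complex $3\times3$ blocks can express more than real ones. The gap between real and complex psd rank found by Lee, Wei and de Wolf \cite{LWW} concerns the total size of a lift, and gives no bound when the number of blocks is free.

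We answer the question completely. The half-line represents only polyhedral cones, and all Lorentz cones represent the same cones as $H_2(\bR)_+$, so the following theorem covers every case.

\begin{thmintro}\label{A}
\begin{enumerate}
\item Let $K$ and $L$ be symmetric cones. Then $K\preceq L$ if and only if each irreducible factor of $K$ is representable over some irreducible factor of $L$.
\item Let $\bF,\bE\in\{\bR,\bC,\bH,\bO\}$ and $n,k\ge2$, with $n\le3$ if $\bF=\bO$ and $k\le3$ if $\bE=\bO$. Then
\[
H_n(\bF)_+\preceq H_k(\bE)_+\quad\Longleftrightarrow\quad k\ \ge\ 2+(n-2)\,\rho(\bF,\bE),
\]
where $\rho(\bF,\bE)$ is given by the table
\[
\begin{array}{c|cccc}
 & \bE=\bR & \bE=\bC & \bE=\bH & \bE=\bO\\ \hline
\bF=\bR & 1&1&1&1\\
\bF=\bC & 2&1&1&1\\
\bF=\bH & 4&2&1&1\\
\bF=\bO & 8&4&4&1
\end{array}
\]
\end{enumerate}
\end{thmintro}

In particular
\[
\sxd(H_n(\bC)_+)=2n-2,\qquad \sxd(H_n(\bH)_+)=4n-6,\qquad \sxd(H_3(\bO)_+)=10.
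\]
The first row of the table recovers the results of Fawzi and Averkov just quoted. The entry $\rho(\bO,\bH)=4$ is twice the ratio of the dimensions: for the exceptional cone, quaternionic blocks are no better than complex ones.

To see where the scalars enter, pair the rank one matrices in $H_3(\bC)_+$ given by the column $(1,u,a)^\top$ and the row $(b,v,1)$. The result is $|a+b+vu|^2$, so the multiplication of $\bC$ is recorded in the way the zero set of the pairing bends. A lift writes this function as a sum of squares, each of which vanishes on that zero set. Differentiating twice at a generic zero turns the lift into an identity between bilinear maps.

The natural setting for this argument is the class of homogeneous cones, which are all sections of real positive semidefinite cones \cite{Ch,Fay,Is}. Such a cone comes with finitely many bilinear maps, which we call its structure maps. A bilinear map is subordinate to $L$ if it factors through a direct sum of structure maps of $L$, isometrically on its target space (Definition \ref{def:sub}).

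\begin{thmintro}\label{B}
Let $K$ and $L$ be homogeneous cones. Then $K\preceq L$ if and only if every structure map of $K$ is subordinate to $L$. In that case $(\dim K)^2$ copies of $L$ suffice.
\end{thmintro}

Section \ref{sec:str} recalls the relation between lifts and factorizations, and introduces the structure maps. Theorem \ref{B} is proved in Section \ref{sec:char}. In Section \ref{sec:sym} we decide subordination for the multiplications of the four normed division algebras, and deduce Theorem \ref{A}.

Section \ref{sec:app} contains further applications. We obtain a formula for the semidefinite extension degree of a homogeneous cone. We also show that hyperbolicity cones of cubics can require arbitrarily large blocks, and that the dual of a homogeneous cone need not be representable over that cone. Section \ref{sec:ex} displays optimal lifts explicitly. Only exact representations are considered in this paper.

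Our general references are \cite{FK,Vi} for symmetric and homogeneous cones, \cite{FGPST} for lifts, and \cite{vdD} for semialgebraic sets.

\section{Lifts and structure maps}\label{sec:str}

By a \emph{cone} we mean a closed convex cone, with nonempty interior and containing no line, in a nonzero finite dimensional real vector space. The dual cone of $K$ is denoted by $K^*$. `Linear' means real linear.

\subsection{Lifts and factorizations}

Recall that $K\preceq L$ means that
\begin{equation}\label{lift}
K=\pi(L^m\cap W)
\end{equation}
for some $m$, some affine subspace $W$ and some affine map $\pi$. The next lemma is a form of the factorization theorem of Gouveia, Parrilo and Thomas \cite{GPT}. We give the proof, as we do not assume that $W$ meets the interior of $L^m$.

\begin{lem}\label{lem:fac}
Let $K$ and $L$ be cones.
\begin{enumerate}
\item Let $(x_\xi)$ be a family whose nonnegative combinations form $K$, and $(y_\eta)$ a family whose nonnegative combinations form a dense subset of $K^*$. If there are $A_\xi\in L^m$ and $B_\eta\in(L^*)^m$ with $\langle A_\xi,B_\eta\rangle=\langle x_\xi,y_\eta\rangle$ for all $\xi,\eta$, then \eqref{lift} holds for some $W$ and $\pi$.
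\item Suppose that $L$ is the intersection of some $H_N(\bR)_+$ with a linear subspace, and that \eqref{lift} holds. Then for each $y\in K^*$ there is $B\in(L^*)^m$ such that $\langle\pi z,y\rangle=\langle z,B\rangle$ for all $z\in L^m\cap W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W$ be the linear space of those $z$ for which some $x$ satisfies $\langle z,B_\eta\rangle=\langle x,y_\eta\rangle$ for all $\eta$. The $y_\eta$ span the dual space, so $x$ is unique and depends linearly on $z$. Call it $\pi z$. If $z\in L^m\cap W$, then $\pi z\in K^{**}=K$. Since $\pi A_\xi=x_\xi$, the image is all of $K$.

(2) Using block diagonal matrices, we may write $L^m\cap W=H_{mN}(\bR)_+\cap W$. Let $P$ be the smallest face of $H_{mN}(\bR)_+$ containing this set. It consists of the positive semidefinite matrices supported on some subspace, so it is self-dual in its linear span. Also $W$ meets the relative interior of $P$. The affine function $z\mapsto\langle\pi z,y\rangle$ has minimum $0$ on $P\cap W$, because $0\in K$. By conic duality under Slater's condition, there is $B_0\in P$ with $\langle\pi z,y\rangle=\tr(zB_0)$ on $P\cap W$. The functional $z\mapsto \tr(zB_0)$ is nonnegative on $L^m$, and we take it for $B$.
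\end{proof}

\subsection{Homogeneous cones}

A cone is \emph{homogeneous} if its linear automorphisms act transitively on its interior. We use Ishi's matrix form of Vinberg's theory.

Fix positive integers $n_1,\dots,n_r$. For $i<j$ let $\cV_{ji}$ be a linear space of real $n_j\times n_i$ matrices, and assume that
\begin{itemize}
\item[(V1)] $\cV_{jl}\,\cV_{li}\subseteq\cV_{ji}$ for $i<l<j$;
\item[(V2)] $\cV_{ji}\,\cV_{li}^\top\subseteq\cV_{jl}$ for $i<l<j$;
\item[(V3)] $AA^\top$ is a scalar matrix for every $A\in\cV_{ji}$.
\end{itemize}
The equation $AA^\top=|A|^2I$ defines a Euclidean norm on $\cV_{ji}$. Let $\cZ$ be the space of symmetric block matrices $X$ with scalar diagonal blocks and with $X_{ji}\in\cV_{ji}$ for $i<j$. Let $\cT$ be the set of block lower triangular matrices $T$ with $T_{ji}\in\cV_{ji}$ for $i<j$, and $T_{ii}=t_iI$ with $t_i\ge0$. Write $\cT^\circ$ for the subset on which all $t_i>0$.

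\begin{theorem}[Ishi \cite{Is,Is2}]\label{thm:ishi}
Let $K$ be the cone of positive semidefinite matrices in $\cZ$. Then $\cT^\circ$ is a group, it acts on $\cZ$ by $X\mapsto TXT^\top$, and this action is transitive on the interior of $K$. Every homogeneous cone is linearly isomorphic to a cone of this form.
\end{theorem}

From now on each homogeneous cone is given in one such form. Which one is chosen will not matter. For $S\in\cT$ let $y_S(X)$ be the sum of the $r$ scalars that occur as diagonal blocks of $SXS^\top$. This is a linear functional on $\cZ$.

\begin{lem}\label{lem:pair}
We have $K=\{TT^\top:T\in\cT\}$ and $K^*=\{y_S:S\in\cT\}$. If $t_i$ and $s_i$ are the diagonal scalars of $T$ and $S$, then
\begin{equation}\label{pair}
\langle TT^\top,y_S\rangle=\sum_i(s_it_i)^2+\sum_{i<j}\Big|\,s_jT_{ji}+t_iS_{ji}+\sum_{i<l<j}S_{jl}T_{li}\Big|^2 .
\end{equation}
\end{lem}

\begin{proof}
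By Theorem \ref{thm:ishi}, the matrices $TT^\top$ with $T\in\cT^\circ$ form the interior of $K$. A linear group that is transitive on the interior of $K$ acts transitively, by adjoints, on the interior of $K^*$ \cite{Vi}. The functional $y_I$ is positive on $K\setminus\{0\}$. Hence the $y_S$ with $S\in\cT^\circ$ form the interior of $K^*$. Now $\tr(TT^\top)$ and $y_S(I)$ are positive definite quadratic forms in $T$ and in $S$. So both parametrizations are proper, and the first assertion follows by taking closures.

Finally $ST\in\cT$ by (V1), and the $j$th diagonal block of $(ST)(ST)^\top$ is the scalar $(s_jt_j)^2+\sum_{i<j}|(ST)_{ji}|^2$. This gives \eqref{pair}.
\end{proof}

\subsection{Structure maps}

\begin{defn}
For each pair $i<j$ with $\cV_{ji}\neq0$, the bilinear map
\[
\beta_{ij}:\Big(\bigoplus_{i<l<j}\cV_{li}\Big)\times\Big(\bigoplus_{i<l<j}\cV_{jl}\Big)\longrightarrow\cV_{ji},
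\qquad \beta_{ij}(u,v)=\sum_{i<l<j}v_lu_l,
\]
is called a \emph{structure map} of $K$. It is allowed to be the zero map.
\end{defn}

Write $\beta:U\times V\to Z$ for $\beta_{ij}$. Given $(a,u)\in Z\times U$, let $T\in\cT$ have $t_i=1$, $T_{li}=u_l$ for $i<l<j$, $T_{ji}=a$, and all other blocks zero. Put $x(a,u)=TT^\top$. Given $(b,v)\in Z\times V$, let $S\in\cT$ have $s_j=1$, $S_{jl}=v_l$ for $i<l<j$, $S_{ji}=b$, and all other blocks zero. Put $y(b,v)=y_S$. Then $x$ and $y$ are polynomial maps into $K$ and $K^*$, and \eqref{pair} becomes
\begin{equation}\label{model}
\langle x(a,u),y(b,v)\rangle=|a+b+\beta(u,v)|^2 .
\end{equation}

\begin{defn}\label{def:sub}
Let $\beta:U\times V\to Z$ be a bilinear map of finite dimensional spaces, with $Z$ Euclidean. We say that $\beta$ is \emph{subordinate} to a homogeneous cone $L$ if there are finitely many structure maps $\beta_\nu:U_\nu\times V_\nu\to Z_\nu$ of $L$, repetitions allowed, and linear maps
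\[
F_\nu:U\to U_\nu,\qquad G_\nu:V\to V_\nu,\qquad \lambda_\nu:Z\to Z_\nu,
\]
such that for all $u,v,z$,
\begin{equation}\label{sub}
\lambda_\nu\big(\beta(u,v)\big)=\beta_\nu(F_\nu u,G_\nu v)
\qquad\text{and}\qquad
\sum_\nu|\lambda_\nu z|^2=|z|^2 .
\end{equation}
\end{defn}

For $\bF\in\{\bR,\bC,\bH,\bO\}$ and $p\ge0$, define
\[
\mu_p^\bF:\bF^p\times\bF^p\to\bF,\qquad \mu_p^\bF(u,v)=v_1u_1+\dots+v_pu_p .
\]
Let $d=\dim_\bR\bF$, and view elements of $\bF$ as row vectors in $\bR^d$. Let $R(c)$ be the matrix of $z\mapsto zc$, so that $R(c)^\top=R(\bar c)$.

\begin{example}[{\bf Hermitian matrices}]\label{ex:herm}
Let $\bF$ be associative. Take $r=n$, all $n_i=d$, and all $\cV_{ji}=R(\bF)$. The resulting cone is $H_n(\bF)_+$, and its structure maps are the $\mu_p^\bF$ with $0\le p\le n-2$.
\end{example}

\begin{example}[{\bf The exceptional cone}]\label{ex:alb}
Take $(n_1,n_2,n_3)=(8,8,1)$, $\cV_{21}=R(\bO)$, and $\cV_{31}=\cV_{32}=\bR^{1\times8}=\bO$. Conditions (V1)--(V3) are immediate. Identify $T\in\cT$ with a lower triangular octonion matrix in the evident way. The blocks of $TT^\top$ then correspond to the entries of $TT^*$. The matrices $TT^*$ form $H_3(\bO)_+$ (see \cite{Vi} or \cite[Chapter VI]{FK}), so this is the resulting cone. Its structure maps are $\mu_0^\bO$ and $\mu_1^\bO$.
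\end{example}

\begin{example}[{\bf Lorentz cones and products}]\label{ex:lor}
The choice $(n_1,n_2)=(N,1)$ and $\cV_{21}=\bR^{1\times N}$ gives the Lorentz cone of dimension $N+2$. Its one structure map is the zero map into $\bR^N$. This includes $H_2(\bO)_+$. The half-line has no structure maps. A product of homogeneous cones is realized by block diagonal matrices, and its structure maps are those of its factors.
\end{example}

\section{Characterization of representability}\label{sec:char}

We begin with the passage from an arbitrary lift to linear algebra. Here $K$ need not be homogeneous.

\begin{prop}\label{prop:lin}
Let $K$ be a cone and let $\beta:U\times V\to Z$ be bilinear, with $Z$ Euclidean. Suppose that there are polynomial maps $x:Z\times U\to K$ and $y:Z\times V\to K^*$ satisfying \eqref{model}. If $L$ is homogeneous and $K\preceq L$, then $\beta$ is subordinate to $L$.
\end{prop}

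\begin{proof}
Fix a lift \eqref{lift}, and let $\cT$ refer to $L$. Write $\xi=(a,u)$ and $\eta=(b,v)$.

We first factorize the pairing. By Lemma \ref{lem:pair}, for each $\xi$ there are $T^1,\dots,T^m\in\cT$ such that the tuple $(T^e(T^e)^\top)_e$ lies in $W$ and is sent to $x(\xi)$ by $\pi$. By Lemmas \ref{lem:fac}(2) and \ref{lem:pair}, for each $\eta$ there are $S^1,\dots,S^m\in\cT$ such that
\[
\langle\pi z,y(\eta)\rangle=\sum_e\langle z_e,y_{S^e}\rangle\qquad(z\in L^m\cap W).
\]
Both conditions are semialgebraic, by the Tarski--Seidenberg theorem. By semialgebraic choice \cite[Chapter 6]{vdD}, we may take the $T^e$ to be semialgebraic functions of $\xi$, and the $S^e$ to be semialgebraic functions of $\eta$. Then
\begin{equation}\label{sum}
|a+b+\beta(u,v)|^2=\sum_{e=1}^m\big\langle T^e(\xi)T^e(\xi)^\top,\,y_{S^e(\eta)}\big\rangle .
\end{equation}

Next we choose a base point. A semialgebraic map is $C^2$ on a dense open set \cite[Chapter 7]{vdD}, and the zero set of a continuous function has nowhere dense boundary. So there is a dense open set $\Omega\subseteq Z\times U$ on which all $T^e$ are $C^2$, and on which each of their diagonal scalars is locally either identically zero or nowhere zero. Let $\Omega'\subseteq Z\times V$ be such a set for the $S^e$. Consider
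\[
\Sigma=\{(\xi,\eta):a+b+\beta(u,v)=0\}.
\]
This set is parametrized by $(a,u,v)$, and in that parametrization $(\xi,\eta)\mapsto\xi$ is a coordinate projection. Hence $\xi\in\Omega$ on a dense open subset of $\Sigma$. Using $(b,u,v)$ instead, the same holds for $\eta\in\Omega'$. We may therefore pick $((a_0,u_0),(b_0,v_0))\in\Sigma\cap(\Omega\times\Omega')$. The affine changes of variable
\begin{align*}
(a,u)&\longmapsto\big(a-a_0+\beta(u-u_0,v_0),\ u-u_0\big),\\
(b,v)&\longmapsto\big(b-b_0+\beta(u_0,v-v_0),\ v-v_0\big)
\end{align*}
preserve the expression $a+b+\beta(u,v)$ and move this point to the origin. So we may assume that it is the origin, and we work in a small neighbourhood of it.

Now expand the right side of \eqref{sum} by \eqref{pair}. Every term is nonnegative, so every term vanishes on $\Sigma$. In a term $(s_it_i)^2$, one of the two factors vanishes at the origin, and therefore near the origin. These terms may be discarded. Each remaining term is the squared norm of an expression
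\begin{equation}\label{term}
s(\eta)A(\xi)+t(\xi)B(\eta)+\beta_\nu\big(\Phi(\xi),\Psi(\eta)\big).
\end{equation}
Here $\beta_\nu$ is a structure map of $L$, the functions $s$ and $t$ are diagonal scalars, and all the functions are $C^2$.

Put $\gamma=t$ if $t$ is nowhere zero, and $\gamma=1$ if $t$ is identically zero. Define $\delta$ from $s$ in the same way. Then $t/\gamma$ and $s/\delta$ are constants, and \eqref{term} equals
\[
\gamma(\xi)\delta(\eta)\left[\frac s\delta\cdot\frac{A(\xi)}{\gamma(\xi)}+\frac t\gamma\cdot\frac{B(\eta)}{\delta(\eta)}+\beta_\nu\Big(\frac{\Phi(\xi)}{\gamma(\xi)},\frac{\Psi(\eta)}{\delta(\eta)}\Big)\right].
\]
After absorbing the constant $\gamma(0)\delta(0)$ into the bracket, we obtain
\begin{equation}\label{norm}
|a+b+\beta(u,v)|^2=\sum_\nu w_\nu(\xi,\eta)\,|h_\nu(\xi,\eta)|^2 .
\end{equation}
In this formula $w_\nu$ is continuous and positive with $w_\nu(0,0)=1$, and
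\begin{equation}\label{h}
h_\nu(\xi,\eta)=f_\nu(\xi)+g_\nu(\eta)+\beta_\nu\big(\varphi_\nu(\xi),\psi_\nu(\eta)\big)
\end{equation}
for $C^2$ maps $f_\nu,g_\nu,\varphi_\nu,\psi_\nu$. Each $h_\nu$ vanishes on $\Sigma$ near the origin.

Finally we differentiate. Set
\[
\lambda_\nu=\partial_ah_\nu(0,0),\qquad F_\nu=\partial_u\varphi_\nu(0),\qquad G_\nu=\partial_v\psi_\nu(0).
\]
Evaluate \eqref{norm} at $\xi=(\varepsilon z,0)$ and $\eta=0$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. This gives $\sum_\nu|\lambda_\nu z|^2=|z|^2$. Next fix $u$ and $v$. For small real $\sigma$ and $\tau$ we have
\[
h_\nu\big((-\sigma\tau\beta(u,v),\,\sigma u),\ (0,\tau v)\big)=0,
\]
because the argument lies in $\Sigma$. Applying $\partial_\sigma\partial_\tau$ at $\sigma=\tau=0$ yields
\[
-\lambda_\nu\big(\beta(u,v)\big)+\partial_u\partial_vh_\nu(0,0)[u,v]=0 .
\]
The first two summands of \eqref{h} have no mixed derivative in $\xi$ and $\eta$. So the second term here equals $\beta_\nu(F_\nu u,G_\nu v)$. This proves \eqref{sub}.
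\end{proof}

\begin{remark}
Choosing a semialgebraic section of a lift and expanding it at a generic point is a device of Scheiderer \cite{Sch}, who used it to show that certain convex sets have no semidefinite lift at all. Second derivatives at a zero also underlie the lower bound of Mignon and Ressayre for determinantal complexity \cite{MR}. The changes of variable in the proof are the translations of a two-step nilpotent group, and the conclusion resembles Pansu's differentiation theorem \cite{Pa}. None of those results is needed here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{B}]
Necessity follows from \eqref{model} and Proposition \ref{prop:lin}.

For the converse, let $\cT$ refer to $K$. The matrix $TT^\top$ is the sum of the contributions of the block columns of $T$. Likewise $y_S$ is the sum of the contributions of the block rows of $S$. By Lemma \ref{lem:pair} and scaling, we may therefore apply Lemma \ref{lem:fac}(1) to the following two families.
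\begin{itemize}
\item The $TT^\top$ for which $T$ is supported on one block column $i$, and $t_i=\varepsilon\in\{0,1\}$. We say that $T$ has type $(i,\varepsilon)$.
\item The $y_S$ for which $S$ is supported on one block row $j$, and $s_j=1$. We say that $S$ has type $j$.
\end{itemize}
It suffices to factorize the pairing for each pair of types separately. Indeed, we may give each pair its own copies of $L$, and assign $0$ in those copies to the members of all other types.

If $i>j$, or if $i<j$ and $\cV_{ji}=0$, the pairing is zero. If $i=j$ it is the constant $\varepsilon$, and this takes one copy of $L$ for each $i$. In the remaining case put
\[
a=T_{ji},\quad u=(T_{li})_{i<l<j},\quad b=S_{ji},\quad v=(S_{jl})_{i<l<j}.
\]
Choose $\beta_\nu,F_\nu,G_\nu,\lambda_\nu$ as in \eqref{sub} for $\beta_{ij}$. Let $x_\nu$ and $y_\nu$ be the maps into $L$ and $L^*$ attached to $\beta_\nu$ in \eqref{model}. Then
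\begin{align*}
\langle TT^\top,y_S\rangle&=|a+\varepsilon b+\beta_{ij}(u,v)|^2
=\sum_\nu|\lambda_\nu a+\varepsilon\lambda_\nu b+\beta_\nu(F_\nu u,G_\nu v)|^2\\
&=\sum_\nu\big\langle x_\nu(\lambda_\nu a,F_\nu u),\ y_\nu(\varepsilon\lambda_\nu b,G_\nu v)\big\rangle .
\end{align*}
This is the required factorization, so $K\preceq L$.

It remains to count the copies. Let $D_{ij}=\dim\cV_{ji}$. By Carath\'eodory's theorem, $|z|^2$ is a nonnegative combination of at most $D_{ij}(D_{ij}+1)/2$ of the quadratic forms $|\lambda_\nu z|^2$. The square roots of the coefficients can be absorbed into $\lambda_\nu$ and $F_\nu$. Allowing for both values of $\varepsilon$, the number of copies is at most
\[
r+\sum_{i<j}D_{ij}(D_{ij}+1)\ \le\ \Big(r+\sum_{i<j}D_{ij}\Big)^2=(\dim K)^2 .\qedhere
\]
\end{proof}

\section{The symmetric cones}\label{sec:sym}

In view of Examples \ref{ex:herm}--\ref{ex:lor}, we have to compare the maps $\mu_p^\bF$.

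Fix an orthonormal basis $e_1,\dots,e_d$ of $\bF$. For a linear map $\lambda:\bF\to\bE$, let $M(\lambda)$ be the $d\times d$ matrix over $\bE$ with entries $\lambda(e_se_t)$. For $c\in\bF$ let $M_c$ be the real matrix with entries $\langle e_se_t,c\rangle$. Since $\langle vu,c\rangle=\langle v,c\bar u\rangle$ and $|c\bar u|=|c||u|$, we have $M_c^\top M_c=|c|^2I$. Polarization gives the Hurwitz relations
\begin{equation}\label{hur}
M_c^\top M_{c'}+M_{c'}^\top M_c=2\langle c,c'\rangle I .
\end{equation}
Recall that a matrix over $\bR$, $\bC$ or $\bH$ has rank at most $q$ exactly when it is the product of a matrix with $q$ columns and a matrix with $q$ rows.

\begin{lem}\label{lem:rank}
Let $\bE\in\{\bR,\bC,\bH\}$. Then $\rank M(\lambda)\ge\rho(\bF,\bE)$ for every nonzero linear map $\lambda:\bF\to\bE$. Moreover there are linear maps $\lambda_\nu:\bF\to\bE$ with $\sum_\nu|\lambda_\nu z|^2=|z|^2$ and $\rank M(\lambda_\nu)\le\rho(\bF,\bE)$.
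\end{lem}

\begin{proof}
We start with the second assertion. If $\bF\subseteq\bE$, the inclusion gives the matrix $[e_se_t]$, which has rank one. If $\bE=\bR$, use the $d$ coordinate functionals. In the other cases $\bC\subseteq\bE$ and $\rho(\bF,\bE)=d/2$. Take
\[
\lambda_\nu=\langle\,\cdot\,,e_{2\nu-1}\rangle+i\,\langle\,\cdot\,,e_{2\nu}\rangle,\qquad 1\le\nu\le d/2 .
\]
The complex matrix $M=M(\lambda_\nu)$ satisfies $M^\top M=0$ by \eqref{hur}, so its rank is at most $d/2$.

Now let $\lambda\ne0$, and let $q=\rank M(\lambda)$. Some real coordinate of $M(\lambda)$ is a matrix $M_c$ with $c\neq0$, which is invertible. That coordinate factors through the real vector space $\bE^q$. Hence $q\dim_\bR\bE\ge d$. This proves the first assertion except when $(\bF,\bE)=(\bO,\bH)$.

In that case take a singular value decomposition
\[
\lambda(z)=\sum_{\alpha=0}^3\sigma_\alpha\langle z,c_\alpha\rangle f_\alpha .
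\]
Here $(c_\alpha)$ is orthonormal in $\bO$, $(f_\alpha)$ is an orthonormal basis of $\bH$, and the real numbers $\sigma_\alpha$ are not all zero. Multiplying $\lambda$ on the left by $\bar f_0$ does not change the rank, so we may assume $f_0=1$. Then $f_1,f_2,f_3$ anticommute, each has square $-1$, and $f_1f_2f_3=\pm1$.

Choose a unit vector $c_4\in\bO$ orthogonal to $c_0,\dots,c_3$. Put $J_\alpha=M_{c_0}^\top M_{c_\alpha}$ for $1\le\alpha\le4$. By \eqref{hur}, these real matrices anticommute and have square $-I$. It follows that $Q_\alpha=J_\alpha f_\alpha$, for $\alpha=1,2,3$, are commuting involutions of the right $\bH$-vector space $\bH^8$. Also
\[
M_{c_0}^\top M(\lambda)=\sigma_0I+\sigma_1Q_1+\sigma_2Q_2+\sigma_3Q_3 .
\]
Each nonempty product of distinct members of $\{J_1,J_2,J_3\}$ anticommutes with one of $J_1,\dots,J_4$, and so has trace zero. The corresponding product of the $Q_\alpha$ therefore has trace zero on $\bH^8=\bR^8\otimes\bH$. Consequently the eight joint eigenspaces of the $Q_\alpha$ have equal dimension, and each is a quaternionic line.

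So $\rank M(\lambda)$ is the number of sign vectors $\varepsilon\in\{\pm1\}^3$ for which
\[
\sigma_0+\varepsilon_1\sigma_1+\varepsilon_2\sigma_2+\varepsilon_3\sigma_3\neq0.
\]
If $\sigma_\alpha\ne0$ for some $\alpha\ge1$, then of any two sign vectors differing only in place $\alpha$, at least one is counted. Otherwise $\sigma_0\ne0$ and all eight are counted. In both cases the rank is at least $4$.
\end{proof}

\begin{prop}\label{prop:alg}
Let $p,q\ge0$, with $q\le1$ if $\bE=\bO$. The following are equivalent.
\begin{enumerate}
\item $\mu_p^\bF$ is subordinate to $H_{q+2}(\bE)_+$.
\item There are linear maps $F$, $G$ and a nonzero linear map $\lambda:\bF\to\bE$ such that $\lambda(\mu_p^\bF(u,v))=\mu_q^\bE(Fu,Gv)$ for all $u,v$.
\item $q\ge p\,\rho(\bF,\bE)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2) \ Some $\lambda_\nu$ in \eqref{sub} is nonzero, and every structure map of $H_{q+2}(\bE)_+$ is a restriction of $\mu_q^\bE$.

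(2) $\Rightarrow$ (3) \ Suppose first that $\bE$ is associative. Form the matrix of each side of the identity, letting $v$ and $u$ run through real bases and index the rows and columns respectively. The left side gives a direct sum of $p$ copies of $M(\lambda)$. The right side gives a matrix of rank at most $q$. Now apply Lemma \ref{lem:rank}.

If $\bE=\bO$ we must show that $q\ge p$. For $q=0$ this is clear, since $\lambda\circ\mu_p^\bF\neq0$ when $p\ge1$. Suppose that $q=1$ and $p\ge2$. For $l=1,2$ choose $u^l,v^l$ supported on the $l$th coordinate, with $\lambda(\mu_p^\bF(u^l,v^l))\ne0$. Then $Gv^1$ and $Fu^2$ are nonzero octonions. Their product is $\lambda(\mu_p^\bF(u^2,v^1))=0$, which is impossible.

(3) $\Rightarrow$ (1) \ If $\bE=\bO$, use the inclusion $\bF\subseteq\bO$. Otherwise take the $\lambda_\nu$ of Lemma \ref{lem:rank}. The matrix of $\lambda_\nu\circ\mu_p^\bF$ has rank at most $q$, so it is the product of a matrix with $q$ columns and a matrix with $q$ rows. The rows of the first factor define $G_\nu$ on the real basis. The columns of the second define $F_\nu$.
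\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Every structure map of $H_n(\bF)_+$ is a restriction of $\mu_{n-2}^\bF$. So part (2) follows from Theorem \ref{B} and Proposition \ref{prop:alg}.

In part (1), sufficiency is clear. Conversely, suppose that $K\preceq L$, and let $K_0$ be an irreducible factor of $K$. We may assume that $K_0$ is not a half-line. By Theorem \ref{B}, its structure maps are subordinate to $L$.

If $K_0$ is a Lorentz cone, this shows that some irreducible factor $L_0$ of $L$ has a structure map. Any zero map is subordinate to such an $L_0$, so $K_0\preceq L_0$.

Otherwise $K_0=H_n(\bF)_+$ with $n\ge3$. In \eqref{sub} for $\mu_{n-2}^\bF$, pick $\nu$ with $\lambda_\nu\neq0$. Then $\beta_\nu\ne0$, so $\beta_\nu$ belongs to a factor $L_0=H_k(\bE)_+$ of $L$ with $k\ge3$. Thus condition (2) of Proposition \ref{prop:alg} holds for $p=n-2$ and $q=k-2$. It follows that $K_0\preceq L_0$.
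\end{proof}

Lorentz cones of different dimensions are interchangeable. In higher rank this never happens.

\begin{cor}
Two irreducible symmetric cones of rank at least $3$, each representable over the other, are linearly isomorphic.
\end{cor}

\begin{proof}
Let the cones be $H_n(\bF)_+$ and $H_k(\bE)_+$. Theorem \ref{A} gives $n=k$ and $\rho(\bF,\bE)=\rho(\bE,\bF)=1$. Hence $\bF=\bE$.
\end{proof}

\section{Further applications}\label{sec:app}

\subsection{The semidefinite extension degree}

For a structure map $\beta:U\times V\to Z$, let $\kappa(\beta)$ be the least $q$ such that $|z|^2$ is a sum of squares of real linear forms $\lambda$ on $Z$ for which the bilinear form $\lambda\circ\beta$ has rank at most $q$.

\begin{cor}\label{cor:sxd}
If $K$ is homogeneous and is not an orthant, then
\[
\sxd(K)=2+\max_\beta\kappa(\beta),
\]
where $\beta$ runs over the structure maps of $K$. In particular, $K$ is representable over Lorentz cones if and only if there are no $i<l<j$ with both $\cV_{li}$ and $\cV_{jl}$ nonzero.
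\end{cor}

\begin{proof}
The cone $K$ has a structure map, so $\sxd(K)\ge2$ by Theorem \ref{B}. A real bilinear form can be written as $\mu_q^\bR(Fu,Gv)$ exactly when its rank is at most $q$. So $\beta$ is subordinate to $H_{q+2}(\bR)_+$ exactly when $\kappa(\beta)\le q$, and the formula follows from Theorem \ref{B}. For the last assertion, note that $\kappa(\beta)=0$ if and only if $\beta=0$. Also $|vu|=|v||u|$ for $v\in\cV_{jl}$ and $u\in\cV_{li}$, by (V3).
\end{proof}

\subsection{Hyperbolic cubics}

A homogeneous polynomial $f$ with $f(e)>0$ is \emph{hyperbolic} with respect to $e$ if $t\mapsto f(X-te)$ has only real roots for every real $X$. Its \emph{hyperbolicity cone} is the set of $X$ for which these roots are nonnegative. In degree two, such cones are representable over Lorentz cones. We show that in degree three no bound on the block size is possible.

Given $p\ge1$, choose real $N\times N$ matrices $E_1,\dots,E_p$ with $E_sE_t^\top+E_tE_s^\top=2\delta_{st}I$. These exist for suitable $N$, by the Hurwitz--Radon theorem. Put
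\[
\cV_{21}=\operatorname{span}\{E_1,\dots,E_p\},\qquad \cV_{31}=\cV_{32}=\bR^{1\times N}.
\]
Conditions (V1)--(V3) hold. The resulting cone $K_p$ consists of the positive semidefinite matrices of the form
\[
X=\begin{bmatrix}x_1I&A^\top&w^\top\\ A&x_2I&v^\top\\ w&v&x_3\end{bmatrix},\qquad A\in\cV_{21}.
\]
Its only nonzero structure map is $\beta(A,v)=vA$. Note that every nonzero $A\in\cV_{21}$ is invertible.

\begin{theorem}
The cone $K_p$ is the hyperbolicity cone of a cubic, and $\sxd(K_p)=p+2$. No homogeneous cone represents all of the $K_p$.
\end{theorem}

\begin{proof}
Put $g=x_1x_2-|A|^2$ and
\[
f=x_3\,g-x_2|w|^2-x_1|v|^2+2\,vAw^\top .
\]
The upper left $2N\times2N$ block of $X$ has determinant $g^N$. Taking its Schur complement gives $\det X=g^{N-1}f$. So the roots of $f(X-tI)$ are eigenvalues of $X$, and $f$ is hyperbolic with respect to $I$.

To identify the hyperbolicity cone with $K_p$, we check that the least eigenvalue of $X$ is one of these roots. After a shift we may assume that $X$ is positive semidefinite and singular, and we must show that $f(X)=0$. This is clear if $g(X)\ne0$. Otherwise let $o\ge1$ be the order of vanishing of $g(X-tI)$ at $t=0$. The upper left block has a kernel of dimension $oN$. Since $X$ is positive semidefinite, that kernel lies in the kernel of $X$. Thus $\det(X-tI)$ vanishes to order at least $oN>o(N-1)$, and $f(X)=0$.

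For a nonzero linear form $\lambda(z)=zc^\top$ we have $\lambda(\beta(A,v))=vAc^\top$. The map $A\mapsto Ac^\top$ is injective, so this bilinear form has rank $p$. Hence $\kappa(\beta)=p$, and Corollary \ref{cor:sxd} gives $\sxd(K_p)=p+2$.

Finally suppose that $K_p\preceq L$ with $L$ homogeneous. Pick $\lambda_\nu\neq0$ in \eqref{sub}. If $F_\nu A=0$, then $\lambda_\nu(vA)=0$ for all $v$, which forces $A=0$. So $F_\nu$ is injective, and $p\le\dim L$.
\end{proof}

\subsection{Duality}

Programs over a symmetric cone have duals of the same kind. For a homogeneous cone this can fail, even when lifts are allowed.

\begin{prop}
If $p\ge3$ is odd, then $K_p^*$ is not representable over $K_p$.
\end{prop}

\begin{proof}
Suppose that it is. Apply Proposition \ref{prop:lin} to $K_p^*$, exchanging the roles of $x$ and $y$ in \eqref{model}. Since $\beta$ is surjective, a nonzero $\lambda_\nu$ cannot belong to a zero structure map. We thus obtain linear maps $F:\bR^{1\times N}\to\cV_{21}$ and $G:\cV_{21}\to\bR^{1\times N}$, and a nonzero linear map $\lambda$, with
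\[
\lambda(vA)=(GA)(Fv)\qquad\text{for all }v\text{ and }A.
\]
If $A\ne0$, the left side is nonzero for some $v$, so $GA\ne0$. Hence, for $A\neq0$, we have $\lambda(vA)=0$ if and only if $Fv=0$. Therefore right multiplication by each nonzero $A$ induces an isomorphism
\[
\bR^{1\times N}/\ker F\longrightarrow\bR^{1\times N}/\ker\lambda ,
\]
which depends linearly on $A$.

Let $n\ge1$ be the common dimension of these quotients. Then $n=\rank F\le p$. Applying the isomorphisms to a fixed nonzero vector shows that $p\le n$. So their determinant is a form of odd degree $p$ on $\cV_{21}\cong\bR^p$ that vanishes only at $0$. This is impossible, because the unit sphere of $\bR^p$ is connected.
\end{proof}

\section{Examples}\label{sec:ex}

The number of blocks in Theorem \ref{B} is often far larger than necessary. For Hermitian matrices, the optimal block size can be reached directly by positive semidefinite completion.

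\subsection{Complex $3\times3$ matrices}

Let $Y$ be a real symmetric $3\times3$ matrix, with rows and columns numbered $0,1,2$. Let $g,h\in\bR^3$ be numbered in the same way. The cone $H_3(\bC)_+$ consists of the Hermitian matrices with lower triangle
\[
\begin{bmatrix}
Y_{00}&&\\
Y_{01}+iY_{02}&Y_{11}+Y_{22}&\\
g_0+ih_0&(g_1+h_2)+i(h_1-g_2)&s+t
\end{bmatrix}
\]
for which the two real $4\times4$ matrices
\[
\begin{bmatrix}Y&g\\ g^\top&s\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}Y&h\\ h^\top&t\end{bmatrix}
\]
are positive semidefinite.

Indeed, two such matrices are principal submatrices of one positive semidefinite $5\times5$ matrix \cite{GJSW}. That matrix is a sum of terms $\zeta\zeta^\top$, with $\zeta=(c,u_1,u_2,a_1,a_2)^\top$. The displayed formula sends $\zeta\zeta^\top$ to $xx^*$, where $x=(c,u_1+iu_2,a_1+ia_2)^\top$. Every rank one element of $H_3(\bC)_+$ has this form. By Theorem \ref{A}, no number of real $3\times3$ blocks will do.

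\subsection{Larger matrices}

Let $\bF$ be $\bC$ or $\bH$, of real dimension $d$. A rank one element of $H_n(\bF)_+$ is $xx^*$ with $x_1$ real. This makes $H_n(\bF)_+$ a linear image of the real cone of size $d(n-1)+1$. Products of distinct real coordinates of $x_n$ do not occur in $xx^*$. As above, the real matrix may therefore be replaced by $d$ blocks of size $d(n-2)+2$ that share all but their last row and column. Theorem \ref{A} shows that this size cannot be reduced.

\subsection{The cones of rank three}

The least $k$ with $H_3(\bF)_+\preceq H_k(\bE)_+$ is as follows.
\[
\begin{array}{c|cccc}
 & \bE=\bR & \bE=\bC & \bE=\bH & \bE=\bO\\ \hline
\bF=\bR & 3&3&3&3\\
\bF=\bC & 4&3&3&3\\
\bF=\bH & 6&4&3&3\\
\bF=\bO & 10&6&6&3
\end{array}
\]
So these four cones give four strictly increasing classes of convex programs, although their longest chains of faces have the same length. The order on symmetric cones is not total: neither of $H_3(\bH)_+$ and $H_5(\bR)_+$ is representable over the other.

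\end{document}
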